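\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Aone}{\mathbb A^1}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\tW}{\widetilde W}
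\newcommand{\anbr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}

\title{Geometric Casselman--Shalika by parity and reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the geometric Casselman--Shalika formula on the Witt
vector affine Grassmannian, a theorem of Iyengar, Lin and Zou. An induction on
Demazure varieties shows that the cohomology in question lives in degrees of one
parity, and that its total dimension is an alternating sum of weight
multiplicities, which Weyl's character formula evaluates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

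This article gives a short proof of the geometric Casselman--Shalika formula for
split reductive groups over $p$-adic fields.

The classical formula \cite{CS} expresses unramified Whittaker functions through
characters of the dual group. Frenkel, Gaitsgory, Kazhdan and Vilonen \cite{FGKV}
restated it as the evaluation of certain exponential sums on the affine
Grassmannian, and conjectured a description of the cohomology behind these sums.
In equal characteristic the conjecture was settled by Ng\^o--Polo \cite{NP} and by
Frenkel--Gaitsgory--Vilonen \cite{FGV}. The mixed characteristic case is the main
theorem of Iyengar--Lin--Zou \cite{ILZ}.

Our point is that the individual cohomology groups need not be computed. They
vanish in every second degree for an elementary reason, so it is enough to find
their Euler characteristic.

\subsection{Main results}

Let $F_0$ be a finite extension of $\mathbb Q_p$ with ring of integers $\cO_0$,
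uniformizer $\varpi$ and residue field $\FF_q$. Let $G$ be a split connected
reductive group over $\cO_0$, with split maximal torus $T$ and Borel subgroup
$B=TN$. The Witt vector affine Grassmannian $\Gr_G$, taken over $\overline\FF_q$,
contains the Schubert varieties $\Gr_{\le\lambda}$ and the semi-infinite orbits
$S_\nu$. Write $\cA_\lambda$ for the perverse intersection complex of weight zero
on $\Gr_{\le\lambda}$, and put
\[
  \MV_{\lambda,\nu}=\Gr_{\le\lambda}\cap S_\nu .
\]
For dominant $\nu$, the sum of the simple root coordinates on $N$ induces a map
$h^\nu\colon S_\nu\to\Gr_{\Ga}$. Its restriction to $\MV_{\lambda,\nu}$ is the map
called $h_0^{\lambda,\nu}$ in \cite{ILZ}. A character $\psi$ of $F_0$ with
conductor $\cO_0$ gives a rank one local system $\cL_\psi$ on $\Gr_{\Ga}$.

\begin{theorem}[{\cite[Theorem 1.1]{ILZ}}]\label{t:main}
For all dominant $\lambda,\nu\in X_*(T)$ we have, compatibly with Frobenius,
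\[
  H^i_c(\MV_{\lambda,\nu},\cA_\lambda\otimes(h^\nu)^*\cL_\psi)\cong
  \begin{cases}
    \Ql(-\anbr{\rho,\nu}) & \text{if $\nu=\lambda$ and $i=\anbr{2\rho,\nu}$,}\\
    0 & \text{otherwise.}
  \end{cases}
\]
\end{theorem}

There is no restriction on $p$, on $F_0$, or on the center of $G$. We use no result
of \cite{ILZ}, and no earlier form of the Casselman--Shalika formula. Beyond the
basic geometry of affine flag varieties, the inputs are the decomposition theorem,
Weyl's character formula, and the fact that the \emph{untwisted} Euler
characteristics $\chi_c(S_\eta,\cA_\lambda)$ are weight multiplicities up to sign.

\subsection{Comparison with earlier proofs}

The proof in \cite{ILZ}, which adapts that of \cite{NP}, is the only one we know
of in mixed characteristic. Three features of the known approaches are absent here.

\subsubsection{There is no quasi-minuscule case.}
Both \cite{NP} and \cite{ILZ} reduce to minuscule and quasi-minuscule cocharacters.
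The quasi-minuscule case with $\nu=0$ then needs a long explicit computation on a
resolution. We treat all $\lambda$ alike, and the only variety that we examine
directly is a projective line.

\subsubsection{There is no convolution of sheaves.}
That reduction embeds $\cA_\lambda$ in a convolution product, splits twisted
products (in \cite{ILZ}, after passing to auxiliary torsors), and compares a count
of Littelmann paths with a tensor product multiplicity. Our proof of
Theorem~\ref{t:main} has none of these steps.

\subsubsection{There is no Whittaker category.}
The proof in \cite{FGV} studies perverse sheaves on Drinfeld's compactification,
which requires a global curve. Its local counterpart is the equivalence between the
Satake and Iwahori--Whittaker categories \cite{ABBGM,BGMRR}; see \cite{San,CHS} for
recent Betti and motivic versions. The proof of that equivalence in \cite{BGMRR}
takes the geometric Casselman--Shalika formula as an input. One could also try to
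import the equal characteristic theory through Bando's comparison \cite{Ban}, at the
cost of both an equal characteristic proof and the comparison theorem. We need no
category of Whittaker sheaves, no cleanness statement, and no exactness of
convolution.

\subsection{Strategy of the argument}

We replace $\Gr_{\le\lambda}$ by a Demazure (or Bott--Samelson) resolution. This is
a variety of galleries, and we allow the alcove at which the galleries start to
vary. Let $D$ be the dominant chamber translated by $-\rho^\vee$.
\begin{itemize}
  \item If the starting alcove lies outside $D$, the twisted cohomology vanishes
  by equivariance (Section~\ref{s:vanishing}).
  \item Otherwise we remove the first step of the gallery. Inside $D$ the character
  does not see this step. By induction the twisted cohomology is even, and its
  dimension is an alternating sum of untwisted Euler characteristics
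  (Section~\ref{s:induction}).
  \item The decomposition theorem passes both statements to intersection complexes.
  For $\cA_\lambda$ the alternating sum is $\delta_{\lambda\nu}$
  (Section~\ref{s:main}).
\end{itemize}

The ingredients have a history. Gaussent and Littelmann \cite{GL} cut gallery
varieties into cells adapted to the semi-infinite orbits. Deducing parity vanishing
from Demazure resolutions and the decomposition theorem is a standard method
\cite{Spr}, and parity is used for Whittaker sheaves in \cite{BGMRR}. Our
alternating sum is the reflection principle for walks in a chamber \cite{GZ}. The
recursion it satisfies is that of the antispherical module at $q=1$, which Arkhipov
and Bezrukavnikov \cite{AB} use to compute Euler characteristics of Whittaker
sheaves. On the level of functions, the link between skew-invariants and the
Casselman--Shalika formula is the subject of \cite{Gur}; see also \cite[\S6]{Lus}.
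What we add is the observation that one induction, Proposition~\ref{p:key}, combines
these ideas into a proof of the geometric formula.

Sections~\ref{s:notation} and~\ref{s:gr} contain notation and background. Two
consequences of Theorem~\ref{t:main} close the article. Section~\ref{s:classical}
derives the classical formula, and Appendix~\ref{s:twist} proves the vanishing and
dimension assertions of \cite[Conjecture 1.3]{ILZ}.

\section{Notation}\label{s:notation}

Put $k=\overline\FF_q$. Let $F$ be the completed maximal unramified extension of
$F_0$, and $\cO$ its ring of integers. Choose a prime $\ell\neq p$ and a square
root of $q$ in $\Ql$.
\begin{itemize}
  \item Schemes are perfect schemes over $k$. A \emph{variety} is the perfection of
  a separated $k$-scheme of finite type; in particular $\Aone$ and $\mathbb P^1$
  stand for perfections. Perfection does not change the \'etale site, so the usual
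  $\ell$-adic formalism applies \cite[Appendix A]{Zhu}. Functors on sheaves are
  derived.
  \item $L$ and $L^+$ are the Witt vector loop and positive loop functors, so that
  $LG(k)=G(F)$ and $L^+G(k)=G(\cO)$. The Teichm\"uller lift of $c$ is $[c]$.
  \item A complex $M$ of vector spaces is \emph{even} if $H^i(M)=0$ for odd $i$. Its
  Euler characteristic $\chi(M)$ is then $\sum_i\dim H^i(M)$. We write
  $\chi_c(Y,K)=\chi(R\Gamma_c(Y,K))$.
\end{itemize}

For the group we use the following conventions.
\begin{itemize}
  \item $\Phi\supset\Phi_+\supset\Delta$ are the roots, the positive roots and the
  simple roots. We fix parametrizations $u_\alpha\colon\Ga\to G$ of the root
  subgroups over $\cO_0$.
  \item $\rho$ and $\rho^\vee$ are the half-sums of the positive roots and coroots.
  The Weyl group $W$ has the dot action $w\bullet v=w(v+\rho^\vee)-\rho^\vee$ on
  $E=X_*(T)\otimes\mathbb R$, which preserves $X_*(T)$.
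  \item $V^\lambda$ is the irreducible representation of the dual group $\hat G$
  with highest weight $\lambda$, and $V^\lambda(\eta)$ is its $\eta$-weight space.
  \item $\tW=N_G(T)(F)/T(\cO)=X_*(T)\rtimes W$ acts on $E$, with $\varpi^\eta$
  acting as translation by $\eta$. We do not distinguish elements of $\tW$ from
  their lifts to $G(F)$.
  \item The \emph{walls} in $E$ are the hyperplanes $\{\alpha=m\}$ with
  $\alpha\in\Phi_+$ and $m\in\mathbb Z$. The reflection in this wall is the element
  $v\mapsto v-(\anbr{\alpha,v}-m)\alpha^\vee$ of $\tW$.
  \item The base alcove is
  $\ba=\{v\in E: -1<\anbr{\alpha,v}<0\text{ for all }\alpha\in\Phi_+\}$, and
  $\Sigma$ is the set of reflections in the walls bounding it. For $x\in\tW$ and
  $s\in\Sigma$, exactly one wall separates $x\ba$ from $xs\ba$, and the reflection
  in it is $xsx^{-1}$.
\end{itemize}

\section{Witt vector affine Grassmannian}\label{s:gr}

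This section lists the standard facts that the proof uses. Let $I\subset L^+G$ be the
Iwahori subgroup of elements that reduce into $B$. The quotients
$\Gr_G=LG/L^+G$ and $\Fl=LG/I$ are increasing unions of projective varieties
\cite{Zhu,BS}. Complexes on $\Gr_G$ will always be constructible and supported on
a variety.

For $\eta\in X_*(T)$ consider the locally closed orbits
\[
  S_\eta=LN\cdot\varpi^\eta,\qquad C_\eta=I\cdot\varpi^\eta .
\]
Each of the two families partitions $\Gr_G$. The $C_\eta$ are affine spaces, and
$I$ acts on them with connected stabilizers. Let $\IC_\eta$ be the intersection
complex of $\overline{C_\eta}$, normalized to be $\Ql$ \emph{in degree zero} on
$C_\eta$. Up to shift, these are the simple $I$-equivariant perverse sheaves on
$\Gr_G$. If $\lambda$ is dominant and $d=\anbr{2\rho,\lambda}$, then
\[
  C_\lambda=L^+N\cdot\varpi^\lambda\cong\mathbb A^d,\qquad
  \Gr_{\le\lambda}=\overline{C_\lambda},\qquad
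  \cA_\lambda=\IC_\lambda[d](d/2).
\]

By \cite[2.7--2.9]{Zhu}, $R\Gamma_c(S_\eta,\cA_\lambda)$ is concentrated in degree
$\anbr{2\rho,\eta}$, where it has dimension $\dim V^\lambda(\eta)$. Every weight
$\eta$ of $V^\lambda$ satisfies $\anbr{2\rho,\eta}\equiv d \pmod 2$. Hence
\begin{equation}\label{e:weights}
  \chi_c(S_\eta,\IC_\lambda)=\dim V^\lambda(\eta)
  \qquad\text{for $\lambda$ dominant and $\eta\in X_*(T)$.}
\end{equation}

\begin{remark}
The results just quoted are also inputs to \cite{ILZ}. We use only the numerical
identity \eqref{e:weights}, which does not depend on the concentration in one degree
or on any quasi-minuscule computation. Indeed, $\varpi^\eta$ is the only torus fixed
point of $S_\eta$, so the left side is the Euler characteristic of the stalk of
$\IC_\lambda$ at $\varpi^\eta$. This is the value at $1$ of a Kazhdan--Lusztig
polynomial, and \eqref{e:weights} becomes \cite[Theorem 6.1]{Lus}.
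\end{remark}

\subsection{Character sheaf}

Let $\psi\colon F_0\to\Ql^\times$ be trivial on $\cO_0$ and nontrivial
on $\varpi^{-1}\cO_0$.\footnote{For ramified $F_0$, the conductor condition in
\cite[\S3.1]{ILZ} has to be read with $\varpi$ in place of $p$. If $\psi$ were
trivial on $\varpi^{-1}\cO_0$, the theorem would fail for $G=\SL_2$,
$\lambda=\alpha^\vee$ and $\nu=0$.} The group $\Gr_{\Ga}=L\Ga/L^+\Ga$ is the union
of the connected group varieties $\varpi^{-j}L^+\Ga/L^+\Ga$, and any map from a
variety to $\Gr_{\Ga}$ lands in one of them. Their Lang isogenies give compatible
rank one local systems $\cL_\psi$ with trace function $\psi$. We need two properties.
\begin{itemize}
  \item The pullback of $\cL_\psi$ under addition is $\cL_\psi\boxtimes\cL_\psi$.
  \item The pullback $\cL_1$ of $\cL_\psi$ to $\Aone$ under
  $c\mapsto[c]\varpi^{-1}$ is not constant. It is the Artin--Schreier sheaf of a
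  nontrivial character of $\FF_q$.
\end{itemize}

Let $h\colon LN\to\Gr_{\Ga}$ be the homomorphism given on root subgroups by
\begin{equation}\label{e:h}
  h(u_\alpha(a))=
  \begin{cases}
    a \bmod L^+\Ga & \text{if }\alpha\in\Delta,\\
    0 & \text{if }\alpha\in\Phi_+\setminus\Delta .
  \end{cases}
\end{equation}
If $\nu$ is dominant, the stabilizer $\varpi^\nu L^+N\varpi^{-\nu}$ of $\varpi^\nu$
in $LN$ lies in $L^+N\subset\ker h$. So $u\varpi^\nu\mapsto h(u)$ defines a morphism
$h^\nu\colon S_\nu\to\Gr_{\Ga}$, and
\begin{equation}\label{e:equiv}
  h^\nu(uz)=h(u)+h^\nu(z)\qquad(u\in LN,\ z\in S_\nu).
\end{equation}
For a complex $K$ on $\Gr_G$, put
\[
  \Wh_\nu(K)=R\Gamma_c(S_\nu,K\otimes(h^\nu)^*\cL_\psi).
\]
Theorem~\ref{t:main} describes $\Wh_\nu(\cA_\lambda)$.

\subsection{Demazure varieties}

For $s\in\Sigma$, let $P_s=I\cup IsI$ be the corresponding parahoric subgroup. The
quotient $P_s/I$ is a projective line.

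\begin{definition}
Let $x\in\tW$, and let $\bs=(s_1,\dots,s_n)$ be any word in $\Sigma$. With the
convention $g_0=x$, set
\[
  X_x(\bs)=\{(g_1I,\dots,g_nI)\in\Fl^n:
     g_{i-1}^{-1}g_i\in P_{s_i}\text{ for }1\le i\le n\}.
\]
Let $\pi\colon X_x(\bs)\to\Gr_G$ send such a point to $g_nL^+G$, and put
$Y^\eta_x(\bs)=\pi^{-1}(S_\eta)$.
\end{definition}

The variety $X_x(\bs)$ is an iterated $\mathbb P^1$-bundle, and is the perfection of
a smooth projective $k$-scheme. The group $xIx^{-1}$ acts on it diagonally, and $\pi$
is equivariant. For the empty word it is a point, with image $\varpi^{x(0)}$. For
$n\ge1$, the equality $xP_{s_1}=xs_1P_{s_1}$ gives
\begin{equation}\label{e:same}
  X_x(\bs)=X_{xs_1}(\bs)\qquad\text{as varieties over }\Gr_G .
\end{equation}

We use three more facts. The first two are $\tW$-translates of the description of
the root subgroups of $I$ and of the Bruhat decomposition of $P_s/I$. The third is
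the Demazure resolution. For this material in the Witt vector setting, see
\cite[\S1.4]{Zhu}, \cite[\S2.1]{ALWY} and \cite[\S2.2]{CX}.
\begin{enumerate}
  \item[(D1)] If $\alpha<m$ on $x\ba$, then
  $u_\alpha(\varpi^mL^+\Ga)\subset xIx^{-1}$.
  \item[(D2)] If $s\in\Sigma$, and $\alpha>m$ on $x\ba$ while $\alpha<m$ on $xs\ba$,
  then $c\mapsto u_\alpha([c]\varpi^m)xI$ is an isomorphism from $\Aone$ onto the
  complement of the point $xsI$ in $xP_s/I$.
  \item[(D3)] Let $\omega s_1\cdots s_n$, with $\omega\ba=\ba$, be a reduced
  expression for the shortest element of $\tW$ that takes $0$ to $\eta$. Then
  $\pi\colon X_\omega(s_1,\dots,s_n)\to\Gr_G$ is $I$-equivariant, has image
  $\overline{C_\eta}$, and is an isomorphism over $C_\eta$.
\end{enumerate}

\section{Vanishing of cohomology outside the shifted chamber}\label{s:vanishing}

Until the end of Section~\ref{s:main} we fix a dominant $\nu$. Set
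\[
  R_x(\bs)=R\Gamma_c\bigl(Y^\nu_x(\bs),(h^\nu\circ\pi)^*\cL_\psi\bigr).
\]

\begin{definition}
Let $D=\{v\in E:\anbr{\alpha,v}>-1\text{ for all }\alpha\in\Delta\}$. An element
$x\in\tW$ is \emph{relevant} if $x\ba\subset D$.
\end{definition}

\begin{proposition}\label{p:vanishing}
If $x$ is not relevant, then $R_x(\bs)=0$ for every word $\bs$.
\end{proposition}

This is the usual vanishing by equivariance (compare \cite[Lemme 3.3]{Ngo}). We
prove it in the following form.

\begin{lemma}\label{l:AS}
Let $K$ be a constructible complex on a variety $Y$, and let
$f\colon Y\to\Gr_{\Ga}$ be a morphism. Suppose that $\Aone\times Y$ has an
automorphism $(c,y)\mapsto(c,b(c,y))$ such that
\[
  b^*K\cong\pr_2^*K\qquad\text{and}\qquad f(b(c,y))=[c]\varpi^{-1}+f(y).
\]
Then $R\Gamma_c(Y,K\otimes f^*\cL_\psi)=0$.
\end{lemma}

\begin{proof}
Put $\cF=K\otimes f^*\cL_\psi$. The automorphism commutes with $\pr_1$ and pulls
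$\Ql\boxtimes\cF$ back to $\cL_1\boxtimes\cF$. Applying $\pr_{1!}$, we find that
$\cL_1\otimes H^i_c(Y,\cF)$ is a constant sheaf on $\Aone$ for every $i$. As $\cL_1$
is not constant, $H^i_c(Y,\cF)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:vanishing}]
Some simple root satisfies $\alpha<-1$ on $x\ba$. By (D1), the element
$u_\alpha([c]\varpi^{-1})$ lies in $xIx^{-1}\cap LN$, so it acts on $Y^\nu_x(\bs)$.
By \eqref{e:h} and \eqref{e:equiv}, Lemma~\ref{l:AS} applies with $K=\Ql$,
$f=h^\nu\circ\pi$ and $b(c,y)=u_\alpha([c]\varpi^{-1})y$.
\end{proof}

\section{Breaking down a Demazure variety}\label{s:induction}

We compare $R_x(\bs)$ with the integers
\[
  e^\eta_x(\bs)=\chi_c(Y^\eta_x(\bs),\Ql),\qquad
  a_x(\bs)=\sum_{w\in W}\sgn(w)\,e^{w\bullet\nu}_x(\bs),
\]
in which $\psi$ plays no part. This section proves the following.

\begin{proposition}\label{p:key}
If $x$ is relevant, then for every word $\bs$ the complex $R_x(\bs)$ is even and
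$\chi(R_x(\bs))=a_x(\bs)$.
\end{proposition}

\subsection{Removing the first letter}

\begin{lemma}\label{l:cut}
Let $\bs=(s,\bt)$. Let $\{\alpha=m\}$, with $\alpha\in\Phi_+$, be the wall between
$x\ba$ and $xs\ba$, and assume that $\alpha>m$ on $x\ba$. For every $\eta$ there is
a decomposition into an open and a closed subvariety
\[
  Y^\eta_x(\bs)=\bigl(\Aone\times Y^\eta_x(\bt)\bigr)\ \sqcup\ Y^\eta_{xs}(\bt).
\]
On the open part $\pi$ is $(c,z)\mapsto u_\alpha([c]\varpi^m)\pi(z)$. On the closed
part it is the map $\pi$ of $Y^\eta_{xs}(\bt)$.
\end{lemma}

\begin{proof}
Write $u(c)=u_\alpha([c]\varpi^m)$, and project $X_x(\bs)$ to its first coordinate,
which lies in $xP_s/I$. The fiber over $xsI$ is $X_{xs}(\bt)$. By (D2), the map
$(c,z)\mapsto(u(c)xI,u(c)z)$ identifies $\Aone\times X_x(\bt)$ with the complement of
this fiber. Since $\alpha$ is positive, $u(c)$ lies in $LN$. Hence $u(c)\pi(z)$
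belongs to $S_\eta$ exactly when $\pi(z)$ does.
\end{proof}

Taking Euler characteristics gives
\begin{equation}\label{e:rec}
  e^\eta_x(s,\bt)=e^\eta_x(\bt)+e^\eta_{xs}(\bt),\qquad
  a_x(s,\bt)=a_x(\bt)+a_{xs}(\bt).
\end{equation}
By \eqref{e:same} these identities are unchanged when $x$ and $xs$ are exchanged, so
they hold for all $x$. For the empty word, $e^\eta_x(\varnothing)$ is $1$ if
$x(0)=\eta$ and $0$ otherwise. Induction on the length of $\bs$ now shows that
$e^{g\eta}_{gx}(\bs)=e^\eta_x(\bs)$ for all $g\in\tW$.

For a simple root $\alpha$, the reflection $r_\alpha$ in the wall $\{\alpha=-1\}$ is
$v\mapsto s_\alpha\bullet v$, because $\anbr{\alpha,\rho^\vee}=1$. Taking
$g=r_\alpha$, we obtain
\begin{equation}\label{e:skew}
  a_{r_\alpha x}(\bs)=\sum_{w\in W}\sgn(w)\,e_x^{(s_\alpha w)\bullet\nu}(\bs)
  =-a_x(\bs).
\end{equation}

\subsection{Proof of Proposition~\ref{p:key}}

We use induction on the length of $\bs$, for all relevant $x$ at once.

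Suppose that $\bs$ is empty. Then $R_x(\bs)$ is $\Ql$ if $x(0)=\nu$, and $0$
otherwise. Since $x(0)$ lies in the closure of $D$, the vector $x(0)+\rho^\vee$ is
dominant. Since $\nu+\rho^\vee$ is strictly dominant, $x(0)=w\bullet\nu$ is possible
only for $w=1$. So $a_x(\bs)=e_x^\nu(\bs)=\chi(R_x(\bs))$.

Now let $\bs=(s,\bt)$. There are two cases.
\begin{itemize}
  \item \emph{The element $xs$ is not relevant.} Then $R_x(\bs)=R_{xs}(\bs)=0$ by
  \eqref{e:same} and Proposition~\ref{p:vanishing}. The wall between $x\ba$ and
  $xs\ba$ is $\{\alpha=-1\}$ for some simple root $\alpha$, so $xs=r_\alpha x$. Hence
  $a_x(\bs)=0$ as well, by \eqref{e:rec} and \eqref{e:skew}.

  \item \emph{The element $xs$ is relevant.} By \eqref{e:same} we may exchange $x$
  and $xs$, and so assume that we are in the situation of Lemma~\ref{l:cut}. If the
  root $\alpha$ of that lemma is simple, then $-1<\alpha<m$ on $xs\ba$, which forces
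  $m\ge0$. Simple or not, \eqref{e:h} therefore gives
  \[
    h(u_\alpha([c]\varpi^m))=0 .
  \]
  By \eqref{e:equiv}, the local system on the open part $\Aone\times Y_x^\nu(\bt)$ is
  pulled back from the one on $Y^\nu_x(\bt)$. Ignoring Tate twists, we get a
  distinguished triangle
  \[
    R_x(\bt)[-2]\longrightarrow R_x(\bs)\longrightarrow R_{xs}(\bt)
    \xrightarrow{+1}.
  \]
  The outer terms are even by induction, so $R_x(\bs)$ is even. Its Euler
  characteristic is $a_x(\bt)+a_{xs}(\bt)$, which is $a_x(\bs)$ by \eqref{e:rec}.
  \qed
\end{itemize}

\section{Main argument}\label{s:main}

\begin{proposition}\label{p:IC}
For every $\eta\in X_*(T)$ the complex $\Wh_\nu(\IC_\eta)$ is even, and
$K=\IC_\eta$ satisfies
\begin{equation}\label{e:alt}
  \chi(\Wh_\nu(K))=\sum_{w\in W}\sgn(w)\,\chi_c(S_{w\bullet\nu},K).
\end{equation}
\end{proposition}

\begin{proof}
Take the resolution $\pi\colon X_\omega(\bs)\to\overline{C_\eta}$ of (D3). The element
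$\omega$ is relevant, because $\omega\ba=\ba\subset D$. Proper base change and the
projection formula give
\[
  \Wh_\nu(\pi_*\Ql)=R_\omega(\bs),\qquad
  \chi_c(S_{w\bullet\nu},\pi_*\Ql)=e^{w\bullet\nu}_\omega(\bs).
\]
So Proposition~\ref{p:key} says that $\Wh_\nu(\pi_*\Ql)$ is even and that $\pi_*\Ql$
satisfies \eqref{e:alt}.

The map $\pi$ is proper with smooth source. By the decomposition theorem
\cite[5.3.8, 5.4.5]{BBD}, $\pi_*\Ql$ is a finite direct sum of shifts of simple
perverse sheaves. These are $I$-equivariant, since $\pi$ is equivariant and $I$ is
connected. As $\pi$ is an isomorphism over $C_\eta$, we get
\[
  \pi_*\Ql\cong\IC_\eta\oplus\bigoplus_j\IC_{\eta_j}[n_j],
  \qquad \dim C_{\eta_j}<\dim C_\eta .
\]
Thus $\Wh_\nu(\IC_\eta)$ is a summand of an even complex, and is even. Both sides of
\eqref{e:alt} are additive in $K$ and change sign under the shift $[1]$. So
\eqref{e:alt} for $\IC_\eta$ follows by induction on $\dim C_\eta$.
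\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $d=\anbr{2\rho,\lambda}$, so that $\cA_\lambda=\IC_\lambda[d](d/2)$.
Proposition~\ref{p:IC}, the identity \eqref{e:weights} and the $W$-invariance of weight
multiplicities give
\begin{align*}
  \sum_i\dim H^i(\Wh_\nu(\cA_\lambda))
  &=\sum_{w\in W}\sgn(w)\dim V^\lambda(w\bullet\nu)\\
  &=\sum_{w\in W}\sgn(w)\dim V^\lambda(\nu+\rho^\vee-w\rho^\vee).
\end{align*}
The last sum is the coefficient of $\mathrm e^{\nu+\rho^\vee}$ on the left side of
Weyl's character formula
\[
  \operatorname{ch}(V^\lambda)\sum_{w\in W}\sgn(w)\,\mathrm e^{w\rho^\vee}
  =\sum_{w\in W}\sgn(w)\,\mathrm e^{w(\lambda+\rho^\vee)} .
\]
Both $\nu+\rho^\vee$ and $\lambda+\rho^\vee$ are strictly dominant, so this coefficient
is $\delta_{\lambda\nu}$. This proves the theorem for $\nu\ne\lambda$.

For $\nu=\lambda$ the total dimension is one, and it remains to locate the nonzero
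group. The cell $C_\lambda=L^+N\cdot\varpi^\lambda$ is open in
$\MV_{\lambda,\lambda}$; let $Z$ be its complement there. The support of
$\cH^j(\cA_\lambda)|_Z$ has dimension at most $d-1$. It also has dimension at most
$-j-1$, because $\cA_\lambda$ is an intermediate extension from $C_\lambda$. Hence
$H^i_c(Z,\cH^j(\cA_\lambda)\otimes(h^\lambda)^*\cL_\psi)$ vanishes unless
$i\le(d-1)+(-j-1)$, that is, unless $i+j\le d-2$. So $Z$ contributes nothing in degrees
$d-1$ and $d$. Since $h^\lambda$ vanishes on $C_\lambda\cong\mathbb A^d$, we conclude
that
\[
  H^d(\Wh_\lambda(\cA_\lambda))\cong H^d_c(C_\lambda,\Ql[d](d/2))
  \cong\Ql(-\anbr{\rho,\lambda}).
\]
The cell $C_\lambda$ is defined over $\FF_q$, so this isomorphism respects Frobenius.
\end{proof}

\begin{example}
Take $G=\SL_2$, $\lambda=\alpha^\vee$ and $\nu=0$, the smallest instance of the zero
orbit case of \cite[\S7]{ILZ}. Use $\alpha$ as a coordinate on $E$. Then $\Sigma$
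consists of $s_1(t)=-t$ and $s_0(t)=-2-t$, and $X_1(s_1,s_0)$ resolves
$\Gr_{\le\lambda}$. The four subwords send $0$ to $0,0,-2,2$, while
$W\bullet 0=\{0,-2\}$. So $R_1(s_1,s_0)$ has total dimension $2-1=1$. In
$\pi_*\Ql=\IC_\lambda\oplus\IC_0[-2]$ the skyscraper accounts for this dimension, and
therefore $\Wh_0(\IC_\lambda)=0$.
\end{example}

\section{Recovering the classical formula}\label{s:classical}

As in \cite[\S8]{ILZ}, the classical formula follows by taking traces. Let
$H_\lambda$ be $(-1)^{\anbr{2\rho,\lambda}}$ times the trace of Frobenius of
$\cA_\lambda$, viewed as a spherical function on $G(F_0)$. For dominant $\nu$, let
$\phi_\nu$ be the function supported on $N(F_0)\varpi^\nu G(\cO_0)$ with
$\phi_\nu(u\varpi^\nu g)=q^{-\anbr{\rho,\nu}}\psi(h(u))$. Give $G(\cO_0)$ and
$N(\cO_0)$ volume one, and put
$(\phi\star H)(g)=\int_{G(F_0)}\phi(y)H(y^{-1}g)\,dy$.

\begin{corollary}
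For dominant $\lambda$ we have $\phi_0\star H_\lambda=\phi_\lambda$.
\end{corollary}

\begin{proof}
Both sides are right $G(\cO_0)$-invariant and transform by $\psi\circ h$ under
$N(F_0)$. Such functions vanish at $\varpi^\nu$ unless $\nu$ is dominant. For dominant
$\nu$, the group $\varpi^\nu N(\cO_0)\varpi^{-\nu}$ has volume
$q^{-\anbr{2\rho,\nu}}$, so
\begin{align*}
  (\phi_0\star H_\lambda)(\varpi^\nu)
  &=\int_{N(F_0)}\psi(h(u))^{-1}H_\lambda(u\varpi^\nu)\,du\\
  &=q^{-\anbr{2\rho,\nu}}\sum_{z\in\MV_{\lambda,\nu}(\FF_q)}
    \psi(h^\nu(z))^{-1}H_\lambda(z).
\end{align*}
By Grothendieck's trace formula and Theorem~\ref{t:main} for $\psi^{-1}$, the sum over
$z$ is $\delta_{\lambda\nu}\,q^{\anbr{\rho,\nu}}$.
\end{proof}

\appendix

\section{Twisting the character}\label{s:twist}

If $\mu,\nu\in X_*(T)$ have dominant sum, define $h^\nu_\mu\colon S_\nu\to\Gr_{\Ga}$ by
$h^\nu_\mu(z)=h^{\mu+\nu}(\varpi^\mu z)$. Conjecture~1.3 of \cite{ILZ}, whose equal
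characteristic version is proved in \cite{FGV}, describes the cohomology for this
twisted character. We deduce its vanishing and dimension assertions from
Theorem~\ref{t:main}. The conjecture also asks for a canonical isomorphism, which we
do not address.

\begin{corollary}
Let $\lambda$ and $\mu+\nu$ be dominant. If $\mu$ is not dominant, then
\[
  R\Gamma_c(\MV_{\lambda,\nu},\cA_\lambda\otimes(h_\mu^\nu)^*\cL_\psi)
\]
vanishes. If $\mu$ is dominant, it is concentrated in degree $\anbr{2\rho,\nu}$, where
it has the dimension of $\Hom_{\hat G}(V^\lambda\otimes V^\mu,V^{\mu+\nu})$.
\end{corollary}

\begin{proof}
Put $\kappa=\mu+\nu$, and for $\eta\in X_*(T)$ let
\[
  M_\eta=R\Gamma_c(\MV_{\lambda,\kappa-\eta},
     \cA_\lambda\otimes(h_\eta^{\kappa-\eta})^*\cL_\psi).
\]
We must compute $M_\mu$. If $\anbr{\alpha,\eta}<0$ for a simple root $\alpha$, then
$u_\alpha([c]\varpi^{-1-\anbr{\alpha,\eta}})$ lies in $L^+N$. Since $\cA_\lambda$ is
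$L^+G$-equivariant, Lemma~\ref{l:AS} applies to the action of this element. Thus
$M_\eta=0$ unless $\eta$ is dominant, which gives the first assertion.

Order $\Phi_+$ by increasing height. By induction along the height filtration of $N$,
every point of $LN/L^+N$ with values in a perfect $k$-algebra has a unique
representative of the form
$\prod_\alpha u_\alpha\bigl(\sum_{i<0}[c_{\alpha,i}]\varpi^i\bigr)$, with finite sums.
So $LN\to LN/L^+N$ has a section. Conjugating by $\varpi^\eta$, we get a morphism
$\sigma\colon S_\eta\to LN$ with $z=\sigma(z)\varpi^\eta$.

Now let $\mu$ be dominant. The convolution $\cA_\mu\star\cA_\lambda$ is the direct
image, under the multiplication map $LG\times^{L^+G}\Gr_G\to\Gr_G$, of the twisted
external product of $\cA_\mu$ and $\cA_\lambda$. Consider the part of its support that
lies over $S_\kappa$, and stratify it by the semi-infinite orbit $S_\eta$ containing the
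first projection. The map $(z,z')\mapsto[\sigma(z)\varpi^\eta,z']$ identifies the
stratum for $\eta$ with $\MV_{\mu,\eta}\times\MV_{\lambda,\kappa-\eta}$. It turns the
twisted product into $\cA_\mu\boxtimes\cA_\lambda$, and it turns $h^\kappa$ into
$h(\sigma(z))+h_\eta^{\kappa-\eta}(z')$. By the K\"unneth formula, this stratum
contributes
\[
  R\Gamma_c(\MV_{\mu,\eta},\cA_\mu\otimes(h\circ\sigma)^*\cL_\psi)\otimes M_\eta
\]
to $\Wh_\kappa(\cA_\mu\star\cA_\lambda)$. For non-dominant $\eta$ the second factor
vanishes. For dominant $\eta$ the first factor is $\Wh_\eta(\cA_\mu)$. By
Theorem~\ref{t:main} only $\eta=\mu$ survives, and, ignoring Tate twists,
\[
  \Wh_\kappa(\cA_\mu\star\cA_\lambda)\cong M_\mu[-\anbr{2\rho,\mu}].
\]
By the geometric Satake equivalence \cite[Theorem 0.3]{Zhu}, $\cA_\mu\star\cA_\lambda$
is a direct sum of sheaves $\cA_\xi$ with multiplicities
$c_\xi=\dim\Hom_{\hat G}(V^\lambda\otimes V^\mu,V^\xi)$. By Theorem~\ref{t:main} again,
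the left side is $\Ql^{\,c_\kappa}[-\anbr{2\rho,\kappa}]$. The second assertion follows.
\end{proof}

\end{document}
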